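\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\rr}{\mathsf{r}}

\title{Optimal constants in the Lefschetz theorem and the Hodge-Riemann relations for K\"ahler vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best constants in the hard Lefschetz theorem and the Hodge-Riemann relation for products of top Chern classes of K\"ahler vector bundles on compact K\"ahler manifolds. This includes ample $\R$-twisted bundles and mixed K\"ahler classes. The constants depend only on the total rank, the bidegree and the curvature pinching. They are explicit, and they are attained on products of two projective spaces with an abelian variety. Under purely numerical assumptions we obtain bounds that are independent of the manifold and have the optimal exponent. The proofs rest on two convexity inequalities for the inverse of the Hodge-Riemann form.
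\end{abstract}

\tableofcontents

\section{Introduction}
Let $X$ be a compact K\"ahler manifold of dimension $n$ with a K\"ahler class $w$, and let $\|a\|_w$ be the $L^2$ norm of the harmonic representative of a class $a$. For $p+q+e=n$ and $c\in H^{e,e}(X,\R)$, consider the Hermitian form
\[Q_c(a,a')=(-1)^q\sqrt{-1}^{(p+q)^2}\int_Xa\,\overline{a'}\,c\]
on $H^{p,q}(X)$, and write $Q_c(a)=Q_c(a,a)$. For $c=w^e$, classical Hodge theory gives the hard Lefschetz theorem and the Hodge-Riemann relation with sharp constants:
\[\|w^ea\|_w\geq e!\,\|a\|_w,\qquad Q_{w^e}(a)=e!\,\|a\|_w^2\quad\text{if }w^{e+1}a=0.\]

The qualitative content of these statements is known for many other classes $c$. After work of Gromov \cite{G} and Timorin \cite{T}, Dinh and Nguyen \cite{DN} proved it for products of K\"ahler classes. The Lefschetz theorem for the top Chern class of an ample bundle is due to Bloch and Gieseker \cite{BG}; for Schur classes see \cite{RT,LuZ,LS}. Lin \cite[Theorems 1.1 and 1.5]{Lin} proved both properties for $c=c_{e_1}(E_1)\cdots c_{e_k}(E_k)$, where the $E_i$ are ample $\R$-twisted bundles on a projective manifold (see also \cite{LuZ}), and conjectured them for K\"ahler vector bundles. Li and Zheng \cite[Section 5]{LiZ} have since extended them to nef twisted bundles on compact K\"ahler manifolds, under a condition of Hall-Rado type.

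Much less is known about the constants. Lin's proof goes through an estimate $\|ca\|_w\geq C\|a\|_w$, in which $C$ is not explicit and depends on $X$, on the metric, and on bounds for all the Chern classes \cite[Proposition 1.1]{Lin}. For products of ample divisor classes that agree up to a factor $N\geq2$, he obtains a constant $N^{-C(n)}$ with an unspecified exponent \cite[Proposition 4.1]{Lin}.

In this paper we find the optimal constants. Following \cite{Lin}, a \emph{(1,1)-twisted vector bundle} is a pair $E=E_0\langle\delta\rangle$ with $E_0$ a holomorphic vector bundle and $\delta\in H^{1,1}(X,\R)$. Let $\pi:\P(E)\to X$ be the bundle of one-dimensional quotients of $E_0$. We call $E$ \emph{K\"ahler} (resp.\ \emph{nef}) if the class $u=c_1(\O_{\P(E_0)}(1))+\pi^*\delta$ is K\"ahler (resp.\ nef). Let $\xi$ be a K\"ahler form on $\P(E)$. At a point $y$, the $\xi$-orthogonal complement of the fiber is identified with $T_{\pi(y)}X$. The restriction of $\xi$ to it is the \emph{horizontal part} $\xi^h$.

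\begin{definition}\label{def:pinched}
Let $\lambda>0$ and $N\geq1$. We say that $E$ is \emph{pinched between $\lambda w$ and $N\lambda w$} if there are K\"ahler forms $\xi\in u$ and $\omega\in w$ such that $\lambda\omega\leq\xi^h\leq N\lambda\omega$ at every point of $\P(E)$.
\end{definition}

By compactness, every K\"ahler vector bundle is pinched for some $\lambda$ and $N$, whatever $w$ is. A Hermitian bundle whose curvature lies between $\lambda\omega$ and $N\lambda\omega$ in the sense of Griffiths is pinched with these constants.

For integers $m\geq0$, $e\geq1$ and real $N\geq1$, define
\begin{align}\label{eq:rho}
\rho=\frac{\sum_{j=0}^mh_j}{\sum_{j=0}^mh_j^2\big/\binom{j+e}{e}},\qquad\text{where}\quad h_j=\sum_{i=0}^j\binom{i+e-1}{i}N^i.
\end{align}
Let $\sigma$ be the reciprocal of the spectral radius of the matrix $(K_{ij})_{0\leq i,j\leq m}$ with
\begin{align}\label{eq:sigma}
K_{ij}=\binom{i+e}{e}^{-1}\binom{i+j-m+e-1}{e-1}N^{i+j-m}\quad(i+j\geq m)
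\end{align}
and $K_{ij}=0$ for $i+j<m$.

\begin{theorem}\label{thm:main}
Let $X$ be a compact K\"ahler manifold of dimension $n$ and $w$ a K\"ahler class. Let $E_1,\dots,E_k$ be K\"ahler vector bundles of ranks $e_1,\dots,e_k$, with $E_i$ pinched between $\lambda_iw$ and $N\lambda_iw$. Put
\[e=\sum e_i,\qquad\Lambda=\prod\lambda_i^{e_i},\qquad c=c_{e_1}(E_1)\cdots c_{e_k}(E_k).\]
Let $p,q\geq0$ satisfy $p+q+e=n$, and let $m=\min(p,q)$. Then
\begin{itemize}
\item[(1)] (Hard Lefschetz) For all $a\in H^{p,q}(X)$,
\[\|ca\|_w\geq e!\,\Lambda\,\sigma\,\|a\|_w.\]
\item[(2)] (Hodge-Riemann relation) For all $a\in H^{p,q}(X)$ with $cwa=0$,
\[Q_c(a)\geq e!\,\Lambda\,\rho\,\|a\|_w^2.\]
\item[(3)] (Optimality) For all $p,q,e_i,\lambda_i,N$, each of these inequalities is an equality for some $w$, $E_i$ and $a\neq0$ on $\P^m\times\P^{m+e}\times A$, where $A$ is an abelian variety of dimension $|p-q|$.
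\end{itemize}
Both $\sigma$ and $\rho$ are at least $N^{-m}$, and both are asymptotic to $\frac{m+e}{e}N^{-m}$ as $N\to\infty$.
\end{theorem}

\begin{remark}
If $N=1$ or $m=0$ then $\sigma=\rho=1$. If $m=1$, which includes the Hodge index theorem, then
\[\sigma=\frac{\sqrt{e^2N^2+4e+4}-eN}{2},\qquad\rho=\frac{(e+1)(eN+2)}{(eN+1)^2+e+1}.\]
Forgetting the constants, one recovers Theorems 1.1, 1.2, 1.5 and Conjecture 8.1 of \cite{Lin}. We do not claim this qualitative statement as new (see \cite{LiZ}), although our proof does not assume it.
\end{remark}

The form $\omega$ in definition \ref{def:pinched} may be different for each $E_i$. Because of this, the hypothesis is purely cohomological in rank one, and we get the optimal form of the theorem of Dinh-Nguyen.

\begin{corollary}\label{cor:classes}
Let $w,w_1,\dots,w_e$ be K\"ahler classes such that $w_i-w$ and $Nw-w_i$ are nef for all $i$. Then (1) and (2) hold for $c=w_1\cdots w_e$ with $\Lambda=1$, and neither constant can be improved.
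\end{corollary}

In higher rank we can also dispense with curvature bounds, at the cost of a factor depending only on $n$. An upper bound is then needed only for the first Chern classes.

\begin{theorem}\label{thm:numerical}
Keep the notation of theorem \ref{thm:main}. Instead of pinching, assume that $E_i\langle-\lambda_iw\rangle$ and $Ne_i\lambda_iw-c_1(E_i)$ are nef for all $i$. Then (1) and (2) hold with $\sigma$ and $\rho$ both replaced by
\[\frac{1}{4e}\,(2n^2N)^{-m}.\]
The exponent of $N$ is optimal.
\end{theorem}

We do not determine the best factor in theorem \ref{thm:numerical}; see conjecture \ref{conj}.

\subsection{Outline}
The form $Q_c$ is indefinite, and pointwise bounds on the absolute values of its eigenvalues do not pass directly to cohomology. We work instead with the inverse form $R_c$, defined by $R_c(ca)=Q_c(a)$. In section 3 we prove two upper bounds for it. The first is a cohomological version of Feynman's formula $(w_1\cdots w_k)^{-1}=\int_\Delta(\sum t_iw_i)^{-k}dt$. The second bounds $R$ by the integral of its pointwise analogue over any representative.

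In section 4 we apply these inequalities on the fiber product of the $\P(E_i)$, using the factorization of the top Chern class from \cite{BG}. They bound $R_c$ by an average of the pointwise inverse forms of $g^e$, where $g$ is a single $(1,1)$-form pinched between $\omega$ and $N\omega$. No constant is lost in this step. Lower bounds for $R_c$ come from upper bounds on $X\times\P^2$.

The local problem is solved in section 5. By convexity the eigenvalues of $g$ may be taken to be $1$ or $N$. The exterior algebra then splits into cohomology rings of products of two projective spaces, which we compare by means of divided differences. The two theorems are proved in sections 6 and 7.

\subsection{Notations}
Manifolds are connected, and pullbacks are usually omitted. Put $\iota_{p,q}=(-1)^q\sqrt{-1}^{(p+q)^2}$, so that $\iota_{p+1,q+1}=-\iota_{p,q}$. Let $v\in H^{r,r}(X,\R)$ and $p+q+r=n$. If $v:H^{p,q}(X)\to H^{n-q,n-p}(X)$ is bijective, we put $R_v(va)=Q_v(a)$. The bidegree, and with it the sign $\iota$, is always read off from the argument.

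For a real $(r,r)$-form $\nu$ on a vector space, the pointwise analogues are the top degree forms
\[\qq_\nu(\alpha)=\iota_{p,q}\,\alpha\wedge\bar\alpha\wedge\nu,\qquad\rr_\nu(\nu\alpha)=\qq_\nu(\alpha).\]
We write $dV_\omega$ for the volume form of $\omega$. A cohomological statement applied to a complex torus gives the corresponding pointwise statement. Finally, $\Delta$ is a standard simplex $\{t_i\geq0,\ \sum t_i=1\}$, and $dt$ is its uniform probability measure.

\section{Preliminaries on metrics}
If $\omega=\sum x_j$ with $x_j=\sqrt{-1}\,dz_j\wedge d\bar z_j$, the forms $dz_I\wedge d\bar z_J$ are orthonormal. For $g=\sum\kappa_jx_j$ they remain orthogonal, and
\begin{align}\label{eq:compare}
|dz_I\wedge d\bar z_J|_g^2\,dV_g=\prod_{j\notin I\cup J}\kappa_j\prod_{j\in I\cap J}\kappa_j^{-1}\,dV_\omega.
\end{align}
Let $p+q+r=n$ and $m=\min(p,q)$. If $a=\sum_{i=0}^mw^ia_i$ is the Lefschetz decomposition of $a\in H^{p,q}(X)$, then
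\begin{align*}
\|a\|_w^2=\sum_i\frac{i!}{(r+i)!}Q_{w^{r+2i}}(a_i),\qquad\|w^ra\|_w^2=\sum_i\frac{(r+i)!}{i!}Q_{w^{r+2i}}(a_i);
\end{align*}
see \cite[Section 2]{Lin}. So the norm depends only on the class $w$, and it does so continuously. For $b\in H^{n-q,n-p}(X)$ we get
\begin{align}\label{eq:classical}
|R_{w^r}(b)|\leq\frac{1}{r!}\|b\|_w^2,\qquad\|wb\|_w^2\leq m(m+r+1)\|b\|_w^2.
\end{align}
The norms on $H^{p,q}(X)$ and $H^{n-q,n-p}(X)$ are dual under the pairing $\int_Xa\bar b$. Hence $\|va\|_w=\|\widehat Q_va\|_w$, where $\widehat Q_v$ is the self-adjoint operator on $H^{p,q}(X)$ that represents $Q_v$.

We use the following theorem, whose pointwise version is due to Timorin \cite{T}.

\begin{theorem}[Dinh-Nguyen \cite{DN}]\label{thm:DN}
Let $v$ be a product of $r=n-p-q$ K\"ahler classes and $w$ a K\"ahler class. Then $Q_v$ is nondegenerate on $H^{p,q}(X)$ and positive definite on the kernel of $vw$.
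\end{theorem}

\begin{lemma}\label{lem:schur}
Suppose that $Q_v$ is nondegenerate on $H^{p,q}(X)$ and positive definite on $\ker(vw)$, and that $Q_{vw^2}$ is nondegenerate on $H^{p-1,q-1}(X)$. Put
\[S_{v,w}(b)=R_v(b)+R_{vw^2}(wb).\]
Then $S_{v,w}\geq0$. For $C>0$, we have $S_{v,w}\leq C\|\cdot\|_w^2$ if and only if $Q_v\geq C^{-1}\|\cdot\|_w^2$ on $\ker(vw)$.
\end{lemma}
\begin{proof}
Write $b=v(a_0+wa_1)$ with $vwa_0=0$. Then $R_v(b)=Q_v(a_0)-Q_{vw^2}(a_1)$ and $R_{vw^2}(wb)=Q_{vw^2}(a_1)$. Therefore
\[S_{v,w}(b)=Q_v(a_0)=\sup\Big\{\Big|\int_Xa\bar b\Big|^2\ :\ vwa=0,\ Q_v(a)\leq1\Big\}.\]
The last assertion follows from the duality of the norms.
\end{proof}

Put $d_j=\dim H^{p+j,q+j}(X)$. We call $v$ \emph{standard} in bidegree $(p,q)$ if $Q_v$ is nondegenerate and has the same signature as $Q_{w^r}$, namely $\sum_{i\geq0}(-1)^i(d_{-i}-d_{-i-1})$. Products of K\"ahler classes are standard, by theorem \ref{thm:DN} and continuity.

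Let $H$ be the hyperplane class of $\P^2$. On $X\times\P^2$ we have $\|bH\|_{w+H}=\|b\|_w$.

\begin{lemma}\label{lem:P2}
Let $\tilde v=v+v'H+v''H^2\in H^{r,r}(X\times\P^2,\R)$. Suppose that $v$ is standard in bidegree $(p,q)$ and that $\tilde v$ is standard in bidegree $(p+1,q+1)$. Then
\[-R_v(b)\leq R_{\tilde v}(bH)\qquad\text{for all }b\in H^{n-q,n-p}(X).\]
\end{lemma}
\begin{proof}
The space $H^{p+1,q+1}(X\times\P^2)$ has dimension $d_1+d_0+d_{-1}$. On its subspace $U=H\cdot H^{p,q}(X)$ we have $Q_{\tilde v}(aH)=-Q_v(a)$. The subspace $I=H^2\cdot H^{p-1,q-1}(X)$ is isotropic and orthogonal to $U$. So $(U+I)^\perp/I$ has dimension $d_1-d_{-1}$, and its signature is the sum of the signatures of $Q_{\tilde v}$ and $Q_v$:
\[\sum_{i\geq0}(-1)^i(d_{1-i}-d_{-2-i})+\sum_{i\geq0}(-1)^i(d_{-i}-d_{-1-i})=d_1-d_{-1}.\]
Thus $Q_{\tilde v}\geq0$ on $(U+I)^\perp$. Now let $va=b$ and $\tilde v\tilde a=bH$. Then $\tilde v(\tilde a-aH)=-v'aH^2$ is killed by $H$, so $\tilde a-aH\in(U+I)^\perp$. Consequently $Q_{\tilde v}(\tilde a)\geq Q_{\tilde v}(aH)=-Q_v(a)$.
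\end{proof}

\section{The form $R_v$}

\begin{proposition}\label{prop:feynman}
Let $w_1,\dots,w_k$ be K\"ahler classes, $w_t=\sum t_iw_i$, and let $v$ be a possibly empty product of $n-p-q-k$ K\"ahler classes. Then for $b\in H^{n-q,n-p}(X)$,
\[R_{w_1\cdots w_kv}(b)\leq\int_\Delta R_{w_t^kv}(b)\,dt.\]
\end{proposition}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $j=k-1\geq1$, and apply the induction hypothesis to $w_1,\dots,w_j$ with $w_kv$ in place of $v$. Since $\Delta$ is a cone over a simplex of one dimension less, it remains to prove that
\begin{align}\label{eq:cone}
R_{x^jyv}(b)\leq\int_0^1R_{z^{j+1}v}(b)\,j\tau^{j-1}d\tau,\qquad z=y+\tau(x-y),
\end{align}
for all K\"ahler classes $x,y$.

Let $\Omega=yz^jv$ and define $a=a(\tau)$ by $\Omega a=b$. Differentiating the inverse of a matrix gives $\frac{d}{d\tau}R_\Omega(b)=-Q_{d\Omega/d\tau}(a)$. Also $\tau\,d\Omega/d\tau=jyz^{j-1}(z-y)v$. Hence
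\[\frac{d}{d\tau}\big(\tau^jR_\Omega(b)\big)=j\tau^{j-1}Q_{y^2z^{j-1}v}(a).\]
Apply lemma \ref{lem:schur} to the pair $(z^{j-1}v,z)$ in bidegree $(p+1,q+1)$ and to the class $b'=z^{j-1}v\cdot ya$. Since $zb'=b$, we get
\[Q_{y^2z^{j-1}v}(a)=-R_{z^{j-1}v}(b')\leq R_{z^{j+1}v}(b).\]
Integrating over $\tau$ proves (\ref{eq:cone}).
\end{proof}

\begin{corollary}\label{cor:twosided}
For K\"ahler classes $w_1,\dots,w_r$ with $p+q+r=n$,
\[|R_{w_1\cdots w_r}(b)|\leq\frac1{r!}\int_\Delta\|b\|_{w_t}^2\,dt.\]
\end{corollary}
\begin{proof}
The bound for $R$ follows from proposition \ref{prop:feynman} and (\ref{eq:classical}). For $-R$, apply this bound to $\prod(w_i+H)$ and $bH$ on $X\times\P^2$, and use lemma \ref{lem:P2}.
\end{proof}

The next inequality is an analogue, for the indefinite form $R$, of the minimizing property of harmonic forms (compare \cite[Theorem 5.1]{Lin}). The solution of the $dd^c$-equation in its proof follows the method of \cite{DN}.

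\begin{proposition}\label{prop:variational}
Let $\nu$ be a product of $n-p-q$ K\"ahler forms, and let $\beta$ be a smooth closed $(n-q,n-p)$-form. Then
\[R_{[\nu]}([\beta])\leq\int_X\rr_\nu(\beta).\]
\end{proposition}
\begin{proof}
Write $Q$ for the Hermitian form $\int_X\qq_\nu$ on $L^2$ forms of bidegree $(p,q)$. Choose a closed form $\alpha$ with $[\nu\alpha]=[\beta]$, and define a smooth form $\gamma$ by $\beta=\nu(\alpha+\gamma)$. Then $\nu\gamma=dd^c\phi$ for some smooth $\phi$. By Stokes' formula,
\[\int_X\rr_\nu(\beta)=Q(\alpha+\gamma)=R_{[\nu]}([\beta])+Q(\gamma).\]
We must show that $Q(\gamma)\geq0$.

Fix a K\"ahler form $\omega$, and let $L$ be multiplication by $\nu\omega$ on $(p,q)$-forms. It is a surjective bundle map, and $\qq_\nu$ is positive definite on $\ker L$. If $\min(p,q)=0$ then $L=0$ and we are done. Otherwise let $W$ be the $L^2$ closure of the space of smooth $dd^c$-exact $(p,q)$-forms. For $\theta\in W$ we have $Q(\theta)=Q(\gamma,\theta)=0$. So it suffices to find $\theta\in W$ with $L\theta=L\gamma$, for then $Q(\gamma)=Q(\gamma-\theta)\geq0$.

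By positivity on $\ker L$ and compactness, there are constants such that $\|\theta\|^2\leq C_1Q(\theta)+C_2\|L\theta\|^2$ for all $L^2$ forms $\theta$. Hence $LW$ is closed. Let $\psi$ be an $L^2$ form of bidegree $(p-1,q-1)$ with $\int L\theta\wedge\bar\psi=0$ for all $\theta\in W$. By the Hahn-Banach theorem, we only need to check that $\int L\gamma\wedge\bar\psi=0$.

The current $\chi=dd^c\psi$ satisfies $L\chi=0$ and $d\chi=0$. The operator $d$ on sections of $\ker L$ has injective symbol. Indeed, if $\zeta\neq0$ has type $(1,0)$ and $(\zeta+\bar\zeta)\wedge\chi_0=0$ with $\chi_0\in\ker L$, then $\chi_0$ is divisible by $\zeta\wedge\bar\zeta$. So $\qq_\nu(\chi_0)=0$ and $\chi_0=0$. By elliptic regularity $\chi$ is smooth. It is exact, so $Q(\chi)=0$, which forces $\chi=0$. Therefore $\int L\gamma\wedge\bar\psi=\pm\int\omega\wedge\phi\wedge\bar\chi=0$.
\end{proof}

\section{Passing to the projective bundles}
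We use the notation of theorem \ref{thm:main}. Let $\xi_i\in u_i$ and $\omega_i\in w$ be forms as in definition \ref{def:pinched}. Put
\[P=\P(E_1)\times_X\cdots\times_X\P(E_k),\qquad D=e-k,\]
so that $\pi:P\to X$ has fibers of dimension $D$. The tangent space of $P$ at a point is the direct sum of a horizontal copy of the tangent space of $X$ and the $k$ vertical tangent spaces. Accordingly
\[\eta_i:=\xi_i/\lambda_i=g_i+\vartheta_i,\]
where $g_i=\xi_i^h/\lambda_i$ and $\vartheta_i$ is a positive form on the $i$-th vertical space. For $t\in\Delta$, let $\eta_t,g_t,\vartheta_t,\omega_t$ be the corresponding convex combinations. Then
\begin{align}\label{eq:pinch}
\omega_t\leq g_t\leq N\omega_t,\qquad\vartheta_t^{D+1}=0,
\end{align}
and $\eta_t$ is a K\"ahler form when $t$ is an interior point of $\Delta$.

The integral of $\vartheta_t^D$ over any fiber is $D!\prod_i(t_i/\lambda_i)^{e_i-1}/(e_i-1)!$. Put
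\[\mu_t=\binom{e-1}{D}\prod_i\lambda_i^{e_i-1}\cdot\vartheta_t^D.\]
Then $\pi_*\mu_t$ is a constant function on $X$, and Dirichlet's integral gives
\begin{align}\label{eq:mass}
\int_\Delta\pi_*\mu_t\,dt=1.
\end{align}
No Lefschetz property of $c$ is assumed in the following proposition.

\begin{proposition}\label{prop:reduction}
Let $s\geq0$ and $p+q+e+s=n$. Let $a\in H^{p,q}(X)$ and $b=cw^sa$, and let $\beta_t$ be the $\omega_t$-harmonic representative of $b$. Then
\begin{align}\label{eq:reduction}
\Lambda\,Q_{cw^s}(a)\leq\int_\Delta\int_P\rr_{g_t^e\omega_t^s}(\beta_t)\wedge\mu_t\;dt,
\end{align}
where $\rr$ is computed on the horizontal space. If $s=0$, then also
\begin{align}\label{eq:crude}
\lambda_1\cdots\lambda_k\,|Q_c(a)|\leq\frac1{k!}\int_\Delta\|\pi^*b\|^2_{[\eta_t]}\,dt.
\end{align}
\end{proposition}
\begin{proof}
The forms $\eta_i$ and $\omega_t$ are only semipositive on $P$. We fix a K\"ahler form $\theta$ on $P$ and add $\epsilon\theta$ to them, with $0<\epsilon\leq1$.

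\textbf{Step 1: the perturbed inequality.} Let $f_i(z)=\sum_jc_j(E_i)z^{e_i-j}$. Since $f_i(-u_i)=0$, we can write $f_i(z)=(u_i+z)\gamma_i(z)$, with $\gamma_i$ monic of degree $e_i-1$. The leading term of $\gamma_i(0)$ in $u_i$ is $(-u_i)^{e_i-1}$, so $\pi_*\prod\gamma_i(0)=(-1)^D$. Put
\[\Omega_\epsilon=(w+\epsilon[\theta])^s\prod_i[\eta_i+\epsilon\theta],\qquad a_\epsilon=a\prod_i\lambda_i\gamma_i(\epsilon\lambda_i[\theta])\in H^{p+D,q+D}(P).\]
Then
\[\Omega_\epsilon a_\epsilon=a\,(w+\epsilon[\theta])^s\prod_if_i(\epsilon\lambda_i[\theta]),\qquad\lim_{\epsilon\to0}Q_{\Omega_\epsilon}(a_\epsilon)=\lambda_1\cdots\lambda_k\,Q_{cw^s}(a).\]
The class $\Omega_\epsilon a_\epsilon$ is represented by $\beta_{t,\epsilon}=\beta_t+\sum_{j\geq1}(\epsilon\theta)^j\beta^{(j)}$, where the $\beta^{(j)}$ are fixed closed forms on $X$. Propositions \ref{prop:feynman} and \ref{prop:variational} give
\begin{align}\label{eq:perturbed}
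Q_{\Omega_\epsilon}(a_\epsilon)\leq\int_\Delta\int_P\rr_\nu(\beta_{t,\epsilon})\,dt,\qquad\nu=(\eta_t+\epsilon\theta)^k(\omega_t+\epsilon\theta)^s.
\end{align}

\textbf{Step 2: error terms.} Let $\psi=\sum_{j\geq1}(\epsilon\theta)^j\psi_j$, where the $\psi_j$ are horizontal, independent of $\epsilon$, and continuous on $\Delta\times P$. For $0<\tau\leq1$ put $\zeta=\tau\eta_t+(1-\tau)\omega_t+\epsilon\theta$. We have $\zeta\geq\epsilon\theta$, $\zeta\geq\omega_t$, and $\zeta\leq C\theta$ for a fixed $C$. These three inequalities bound $|\epsilon\theta|_\zeta$, $|\psi_j|_\zeta$ and $dV_\zeta$ respectively. Hence $|\psi|_\zeta^2\,dV_\zeta$ is uniformly bounded. If $t$ is an interior point, it tends to $0$ with $\epsilon$, because $\zeta$ tends to a positive form.

Let $s=0$. Corollary \ref{cor:twosided} bounds $|Q_{\Omega_\epsilon}(a_\epsilon)|$ by $\frac1{k!}\int_\Delta\|[\beta_{t,\epsilon}]\|^2_{[\eta_t+\epsilon\theta]}\,dt$. The form $\beta_t$ depends continuously on $t$, so the integrand is uniformly bounded by the estimates just made. It converges for interior $t$, and dominated convergence gives (\ref{eq:crude}).

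\textbf{Step 3: the limit of (\ref{eq:perturbed}).} At each point of $\Delta\times P$, let $\alpha$ be the horizontal form with $g_t^e\omega_t^s\alpha=\beta_t$. Put
\[\Gamma_\epsilon=\sum_{j=0}^D\binom{-k}{j}\vartheta_t^j\,(g_t+\epsilon\theta)^{D-j}.\]
Since $\vartheta_t^{D+1}=0$, the binomial series gives $(\eta_t+\epsilon\theta)^k\Gamma_\epsilon=(g_t+\epsilon\theta)^e$. So $\beta_{t,\epsilon}=\nu\Gamma_\epsilon\alpha+\psi$ with $\psi$ as in step 2, and
\[\rr_\nu(\beta_{t,\epsilon})=\qq_\nu(\Gamma_\epsilon\alpha)+2\,\mathrm{Re}\big(\iota_{p+D,q+D}\,\Gamma_\epsilon\alpha\wedge\bar\psi\big)+\rr_\nu(\psi).\]
The middle term tends to $0$ uniformly. By the pointwise version of corollary \ref{cor:twosided}, $|\rr_\nu(\psi)|$ is at most the average of $|\psi|_\zeta^2\,dV_\zeta$ for a fixed probability measure on $0<\tau\leq1$. By step 2 its integral over $\Delta\times P$ tends to $0$. The first term converges uniformly to
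\[\iota_{p+D,q+D}\,\alpha\wedge\bar\alpha\wedge g_t^e\omega_t^s\,\Gamma_0=\binom{e-1}{D}\,\rr_{g_t^e\omega_t^s}(\beta_t)\wedge\vartheta_t^D.\]
Here only the term $j=D$ of $\Gamma_0$ contributes, and $\binom{-k}{D}=(-1)^D\binom{e-1}{D}$. Letting $\epsilon\to0$ in (\ref{eq:perturbed}) proves (\ref{eq:reduction}).
\end{proof}

\section{Some local results}
This section proves the following statement of linear algebra.

\begin{proposition}\label{prop:local}
Let $V$ be a complex vector space of dimension $n=p+q+e$, and let $m=\min(p,q)$. Let $\omega\leq g\leq N\omega$ be positive $(1,1)$-forms on $V$, and let $\eta$ be a positive $(1,1)$-form on $\C^2$. For every $(n-q,n-p)$-form $\beta$ on $V$,
\begin{align}
e!\,\sigma\;\rr_{g^e}(\beta)&\leq|\beta|_\omega^2\,dV_\omega,\label{eq:loc1}\\
e!\,\sigma\;\rr_{(g+\eta)^e}(\beta\eta)&\leq|\beta\eta|_{\omega+\eta}^2\,dV_{\omega+\eta}\quad\text{on }V\oplus\C^2,\label{eq:loc2}\\
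e!\,\rho\,\big(\rr_{g^e}(\beta)+\rr_{g^e\omega^2}(\omega\beta)\big)&\leq|\beta|_\omega^2\,dV_\omega.\label{eq:loc3}
\end{align}
\end{proposition}

\subsection{Reduction to products of projective spaces}
Write $\omega=\sum x_j$ and $g=\sum\kappa_jx_j$ as in section 2. Let $F(\kappa_1)$ be any of the three left hand sides, regarded as a function of $\kappa_1$. On the standard complex torus, replace $\kappa_1$ by a smooth positive periodic function $\kappa$ of $\mathrm{Re}\,z_1$. The form $g$ stays closed, and its class is that of the constant form with $\kappa_1=\int\kappa$. Proposition \ref{prop:variational} gives $F(\int\kappa)\leq\int F(\kappa)$. Letting $\kappa$ approximate step functions, we see that $F$ is convex. (This is the familiar passage from quasiconvexity to rank-one convexity.)

The same holds for each $\kappa_j$, so we may assume that all $\kappa_j$ lie in $\{1,N\}$. Then $V=V'\oplus V''$ and
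\[\omega=x+y,\qquad g=Nx+y,\]
where $x$ and $y$ are positive forms on $V'$ and $V''$.

Choose orthogonal bases, of pure type, for the primitive forms on $V'$ and on $V''$. The exterior algebra of $V$ is the direct sum of the spaces $\C[x,y]\,\phi'\phi''$, where $\phi'$ and $\phi''$ run through these bases. The sum is orthogonal both for the metric and for the pairing $\alpha\wedge\bar\beta$. After normalizing $\phi'\phi''$, each summand is identified with
\[M(A,B)=H^*(\P^A\times\P^B)=\C[x,y]/(x^{A+1},y^{B+1}),\]
where $A=\dim V'-\deg\phi'$ and $B=\dim V''-\deg\phi''$. The metric is
\begin{align}\label{eq:monomial}
\|x^iy^j\|^2=\frac{i!}{(A-i)!}\cdot\frac{j!}{(B-j)!}.
\end{align}
The identification respects the forms $Q$ together with their signs, because $\phi'\phi''$ is $\omega$-primitive. The $(p,q)$-forms of a summand, if there are any, make up its part $M^l$ of polynomial degree $l$, where
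\[A+B=2l+e,\qquad0\leq l\leq m.\]
So it suffices to prove proposition \ref{prop:local} in each of these rings.

\subsection{The inverse of $g^e$}
For any $A,B,l\geq0$ with $A+B=2l+e$, let $\Theta(A,B)$ be $e!$ times the norm of the inverse of $g^e:M^l\to M^{l+e}$. Put $\Theta_l=\Theta(l,l+e)$.

We recall two classical facts about divided differences. Let $\nabla\Phi_i=\Phi_i-\Phi_{i-1}$. Given a sequence $\varphi$ and integers $z_0<\dots<z_e$, choose $\Phi$ with $\nabla^e\Phi=\varphi$ and put
\[\B(\varphi;z_0,\dots,z_e)=e!\,\Phi[z_0,\dots,z_e].\]
First, \emph{$\B$ is a convex combination of the $\varphi_i$ with $z_0+e\leq i\leq z_e$.} This is clear for consecutive nodes. In general one inserts a new node $z$ between $z_0$ and $z_e$, and argues by induction using
\[(z_e-z_0)\Phi[z_0,\dots,z_e]=(z-z_0)\Phi[z_0,\dots,z_{e-1},z]+(z_e-z)\Phi[z,z_1,\dots,z_e].\]
Second, \emph{if $\varphi$ is nonincreasing, then $\B$ is nonincreasing in each node.} Indeed, by the first fact the divided differences of $\Phi$ of order $e+1$ are then nonpositive.

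Now let $A=l+r$ and $B=l+e-r$ with $0\leq r\leq e$. Put
\[Z_r=\{r-e,\dots,-1\}\cup\{l+1,\dots,l+r\},\qquad\varpi_j=\frac1{e!}\prod_{z\in Z_r}|j-z|.\]
Elements of $M^l$ and $M^{l+e}$ can be written as
\[\alpha=\sum_{j=0}^l\alpha_j(-x)^jy^{l-j},\qquad\beta=(-1)^r\sum_{i=r}^{A}f_{A-i}\,(-x)^iy^{l+e-i}.\]
By (\ref{eq:monomial}),
\begin{align}\label{eq:coordinates}
\|\alpha\|^2=\sum_j\frac{|\alpha_j|^2}{e!\,\varpi_j},\qquad\|\beta\|^2=e!\sum_j\varpi_j|f_j|^2,\qquad(-1)^l\int\alpha\bar\beta=\sum_j\alpha_j\bar f_j.
\end{align}
Put $\Phi_j=(-1)^rN^{-j}\alpha_j$ for $0\leq j\leq l$, and $\Phi=0$ on $Z_r$. The equation $g^e\alpha=\beta$ says that $\nabla^e\Phi_i=N^{-i}f_{A-i}$ for $r\leq i\leq A$. Taking the divided difference at the nodes $\{j\}\cup Z_r$, we find $\alpha_j=\varpi_j(K_{l,r}f)_j$, where
\[(K_{l,r}f)_j=N^j\,\B\big(i\mapsto N^{-i}f_{A-i}\,;\ \{j\}\cup Z_r\big).\]
The matrix $K_{l,r}$ has nonnegative entries. By (\ref{eq:coordinates}) it represents the Hermitian form $R_{g^e}$ for the inner product with weights $\varpi_j$. So it is self-adjoint for this inner product, and $\Theta(A,B)$ is its spectral radius.

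For $r=0$, expanding $(1-Nz)^{-e}$ gives
\[(K_{l,0}f)_j=\sum_{i=0}^jp_j(i)N^{j-i}f_{l-i},\qquad p_j(i)=\binom{j-i+e-1}{e-1}\Big/\binom{j+e}{e}.\]
Thus $K_{m,0}$ is the matrix (\ref{eq:sigma}), and $\Theta_m=1/\sigma$.

Let $\mathcal C_l$ be the cone of vectors $f\geq0$ with $f_j\leq f_{j+1}\leq Nf_j$ for $0\leq j<l$.

\begin{lemma}\label{lem:cone}
If $f\in\mathcal C_l$, then $K_{l,0}f\in\mathcal C_l$ and $K_{l,r}f\leq N^{-r}K_{l,0}f$.
\end{lemma}
\begin{proof}
Fix $j<l$ and put $\tau_i=\frac{i+1}{j+e+1}$. The numbers $p_j(i)$ give the distribution of the first part of a uniformly chosen composition of $j$ into $e+1$ nonnegative parts. So the mean of $i$ is $\frac j{e+1}$, and the mean of $\tau_i$ is $\frac1{e+1}\leq\frac12$. One checks directly that $p_{j+1}(i)=(1-\tau_i)p_j(i)+\tau_{i-1}p_j(i-1)$, with $p_j$ extended by zero. Hence
\[(K_{l,0}f)_{j+1}=\sum_{i=0}^jp_j(i)N^{j-i}\big((1-\tau_i)Nf_{l-i}+\tau_if_{l-i-1}\big).\]
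This is at most $N(K_{l,0}f)_j$. It is at least the mean of the product of the two nonincreasing sequences $N^{j-i}f_{l-i}$ and $(1-\tau_i)N+\tau_i/N$. The second has mean at least $\frac12(N+1/N)\geq1$. Chebyshev's sum inequality gives $(K_{l,0}f)_{j+1}\geq(K_{l,0}f)_j$.

For the second assertion let $r\geq1$ and $0\leq j\leq l$. The sequence $\varphi_i=N^{-i}f_{l-i}$ is nonincreasing, and
\[(K_{l,r}f)_j=N^{j-r}\,\B\big(\varphi;\ (\{j\}\cup Z_r)-r\big).\]
These nodes are $e+1$ distinct integers $\geq-e$, and the largest is $l$. In increasing order they therefore dominate the nodes $-e,\dots,-1,j$, which compute $(K_{l,0}f)_j$.
\end{proof}

\begin{lemma}\label{lem:theta}
\begin{itemize}
\item[(1)] $\Theta(l+r,l+e-r)\leq N^{-r}\Theta_l$ for $0\leq r\leq e$.
\item[(2)] $\Theta_0=1$, and $\Theta_{l-1}\leq\Theta_l\leq N\Theta_{l-1}$ for $l\geq1$.
\item[(3)] If $B\geq A+e$ then $\Theta(A,B)\leq\Theta_A$. If $A\geq B+e$ then $\Theta(A,B)\leq\Theta(B+e,B)$.
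\item[(4)] $\Theta(A,B)\leq\Theta_m$ if $A+B\leq2m+e$, and also if $A+B=2m+e+2$ and $A\neq m+1$.
\end{itemize}
\end{lemma}
\begin{proof}
For a nonnegative matrix $K$ and a strictly positive vector $f$, the spectral radius of $K$ lies between the least and the greatest of the ratios $(Kf)_j/f_j$. Nonzero elements of $\mathcal C_l$ are strictly positive. By lemma \ref{lem:cone} and Brouwer's theorem, $K_{l,0}$ has an eigenvector $f\in\mathcal C_l$. Its eigenvalue must be $\Theta_l$. Now (1) follows from lemma \ref{lem:cone}.

Let $f'=(f_0,\dots,f_{l-1})$. Since $N^{-1}f_{l-i}\leq f_{l-1-i}\leq f_{l-i}$, we have $N^{-1}\Theta_lf'\leq K_{l-1,0}f'\leq\Theta_lf'$. This proves (2).

For (3), let $B=A+e+2s$, so that $l=A+s$. Use the bases $(-x)^jy^{l-j}$ and $(-x)^iy^{l+e-i}$ with $0\leq i,j\leq A$. The inverse of $g^e$ has entries $\binom{j-i+e-1}{e-1}N^{j-i}$ for $j\geq i$, and zero otherwise. Normalizing the bases multiplies such an entry by a factor independent of $s$ and by $\|y^{l-j}\|/\|y^{l+e-i}\|$. This ratio decreases as $s$ grows, since
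\[\|y^{s+u+1}\|^2/\|y^{s+u}\|^2=(s+u+1)(s+A+e-u)\qquad(0\leq u<A+e).\]
The entries are nonnegative, so the norm is largest for $s=0$. The case $A\geq B+e$ is the same with $x$ and $y$ exchanged.

Finally (4) follows from (1) and (2) when $|A-B|\leq e$. When $|A-B|>e$ we have $\min(A,B)\leq m$, and we first apply (3).
\end{proof}

\subsection{Proof of proposition \ref{prop:local}}
We work in $M(A,B)$, with $A+B=2l+e$ and $l\leq m$. Inequality (\ref{eq:loc1}) follows at once from lemma \ref{lem:theta}(4).

Inequality (\ref{eq:loc2}) is a statement about $H^*(\P^A\times\P^B\times\P^2)$, with $\eta$ the hyperplane class of $\P^2$. Suppose first that $A\leq m$. The Lefschetz decomposition of $H^*(\P^B\times\P^2)$ for $y+\eta$ splits this space orthogonally into shifted copies of $M(A,B')$, with $B'\in\{B-2,B,B+2\}$. On each of them $g+\eta=Nx+(y+\eta)$ is the operator studied above, and lemma \ref{lem:theta}(4) applies.

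Suppose next that $A\geq m+1$. The dilation of $\C^2$ that takes $\eta$ to $N\eta$ multiplies top degree forms by $N^2$, so
\[\rr_{(g+\eta)^e}(\beta\eta)=\rr_{(g+N\eta)^e}(\beta\eta).\]
Since $g+N\eta=N(x+\eta)+y$, we now decompose with respect to $x+\eta$. The summands are $M(A',B)$ with $A'\in\{A-2,A,A+2\}$. If $A'+B=2m+e+2$, then $A'=A+2\neq m+1$. So lemma \ref{lem:theta}(4) applies again, and (\ref{eq:loc2}) is proved.

By lemma \ref{lem:schur}, inequality (\ref{eq:loc3}) says that $Q_{g^e}(\alpha)\geq e!\,\rho\,\|\alpha\|^2$ for $\alpha\in M^l$ with $g^e\omega\alpha=0$. The space of such $\alpha$ has dimension $\dim M^l-\dim M^{l-1}$. This is $0$ unless $A=l+r$ with $0\leq r\leq e$, and then it is $1$. In that case the element $\beta$ with $f=\mathbf 1=(1,\dots,1)$ is killed by $\omega$. So the space is spanned by the element $\alpha^{(r)}$ with
\[\alpha^{(r)}_j=\varpi_jT^{(r)}_j>0,\qquad T^{(r)}=K_{l,r}\mathbf 1.\]
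By (\ref{eq:coordinates}),
\begin{align}\label{eq:mean}
\frac{e!\,\|\alpha^{(r)}\|^2}{Q_{g^e}(\alpha^{(r)})}=\frac{\sum_{j=0}^l\alpha_j^{(r)}T^{(r)}_j}{\sum_{j=0}^l\alpha_j^{(r)}}.
\end{align}
For $r=0$ we have $\alpha^{(0)}_j=h_j$ and $T^{(0)}_j=h_j/\binom{j+e}{e}$, independently of $l$. So (\ref{eq:mean}) equals $1/\rho$ for $(l,r)=(m,0)$. We must show that this is its largest value. If $N=1$ then every $T^{(r)}_j$ is $1$, so assume $N>1$.

\textbf{Claim:} $\alpha^{(r)}_j/h_j$ is nonincreasing for $0\leq j\leq l$.

Extended by zero on $Z_r$, the sequence $\alpha^{(r)}$ satisfies the recurrence
\[\sum_{u=0}^e\binom eu(-N)^u\alpha^{(r)}_{i-u}=(-1)^r\qquad(r\leq i\leq l+r).\]
So it is the restriction of a function $F_r(z)=C+N^zG(z)$, where $C$ is a constant and $G$ is a polynomial of degree less than $e$. By Rolle's theorem, a nonzero function of this form has at most $e$ real zeros, counted with multiplicity. Hence the zeros of $F_r$ are the points of $Z_r$, and they are simple.

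Let $r<e$. The functions $F_r$ and $F_{r+1}$ have $e-1$ zeros in common, and the remaining zero of $F_r$ is $r-e$. So $F_{r+1}/F_r$ extends continuously to $(r-e,\infty)$. It is injective there, since otherwise a nonzero linear combination of $F_r$ and $F_{r+1}$ would have $e+1$ zeros. It is positive at $0$ and vanishes at $l+r+1$, so it is decreasing. The claim follows by induction on $r$.

By lemma \ref{lem:cone}, $T^{(r)}\leq T^{(0)}$ and $T_j^{(0)}$ is nondecreasing in $j$. Extend the sequence in the claim by zero for $l<j\leq m$. Chebyshev's sum inequality with weights $h_j$ shows that (\ref{eq:mean}) is at most
\[\frac{\sum_{j=0}^l\alpha_j^{(r)}T^{(0)}_j}{\sum_{j=0}^l\alpha_j^{(r)}}\leq\frac{\sum_{j=0}^mh_jT^{(0)}_j}{\sum_{j=0}^mh_j}=\frac1\rho.\]
This proves (\ref{eq:loc3}).\qed

\section{Proof of theorem \ref{thm:main}}
\textbf{Step 1: the signature.} Insert (\ref{eq:loc1}) in (\ref{eq:reduction}) with $s=0$, which is allowed by (\ref{eq:pinch}). For every $t$ we have $\int_X|\beta_t|^2_{\omega_t}dV_{\omega_t}=\|ca\|_w^2$. So (\ref{eq:mass}) gives
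\begin{align}\label{eq:positive}
e!\,\Lambda\,\sigma\;Q_c(a)\leq\|ca\|_w^2.
\end{align}
Thus $\widehat Q_c$ has no eigenvalue in the interval $(0,e!\Lambda\sigma)$.

For $\tau\geq0$, the bundle $E_i\langle\tau\lambda_iw\rangle$ is pinched between $(1+\tau)\lambda_iw$ and $N(1+\tau)\lambda_iw$. So the same interval is free of eigenvalues for each of the classes
\[(1+\tau)^{-e}\prod_ic_{e_i}(E_i\langle\tau\lambda_iw\rangle),\]
which tend to $\Lambda w^e$ as $\tau\to\infty$. The number $n_+$ of positive eigenvalues is therefore constant along this path, and $n_+(Q_c)=n_+(Q_{w^e})$. Adding two copies of $\O\langle w\rangle$ to the bundles gives $n_+(Q_{cw^2})=n_+(Q_{w^{e+2}})$ on $H^{p-1,q-1}(X)$. Since $Q_c(wa)=-Q_{cw^2}(a)$, the number of negative eigenvalues satisfies
\[n_-(Q_c)\geq n_+(Q_{cw^2})=n_+(Q_{w^{e+2}})=n_-(Q_{w^e}).\]
Counting dimensions, we see that equality holds and that $c$ is standard. The same argument shows that $cw^2$ is standard. So $Q_c$ is nondegenerate on $wH^{p-1,q-1}(X)$, and this subspace accounts for its whole negative index. Hence $Q_c$ is positive definite on the orthogonal complement, which is $\ker(cw)$.

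\textbf{Step 2: proof of (1).} Let $\eta\in H$ be the Fubini-Study form. On $X\times\P^2$, the bundle $E_i\langle\lambda_iH\rangle$ is pinched between $\lambda_i(w+H)$ and $N\lambda_i(w+H)$, by the forms $\xi_i+\lambda_i\eta$ and $\omega_i+\eta$. The product $\tilde c$ of the top Chern classes is standard by step 1. Apply (\ref{eq:reduction}) to the class $bH$, where $b=ca$. The horizontal form is now $g_t+\eta$, and the harmonic representative is $\beta_t\eta$. Lemma \ref{lem:P2} and (\ref{eq:loc2}) give
\[-e!\,\Lambda\,\sigma\;Q_c(a)\leq e!\,\Lambda\,\sigma\;R_{\tilde c}(bH)\leq\|bH\|^2_{w+H}=\|ca\|_w^2.\]
Together with (\ref{eq:positive}) and nondegeneracy, this shows that every eigenvalue of $\widehat Q_c$ has absolute value at least $e!\Lambda\sigma$. This is (1).

\textbf{Step 3: proof of (2).} Let $b\in H^{n-q,n-p}(X)$. By step 1 we may apply (\ref{eq:reduction}) to $b$ with $s=0$, and to $wb$ with $s=2$. The harmonic representative of $wb$ is $\omega_t\beta_t$. Adding the two inequalities and using (\ref{eq:loc3}) and (\ref{eq:mass}), we get
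\[e!\,\Lambda\,\rho\;S_{c,w}(b)\leq\|b\|_w^2.\]
Now (2) follows from lemma \ref{lem:schur}.

\textbf{Step 4: optimality.} Let $x,y$ be the hyperplane classes of $\P^m$ and $\P^{m+e}$, and let $z$ be an ample class on $A$. Take
\[w=x+y+z,\qquad E_i=\O^{\oplus e_i}\langle\lambda_i(Nx+y+z)\rangle.\]
Product metrics give the required pinching, and $c=\Lambda(Nx+y+z)^e$. Let $\phi$ be a holomorphic volume form on $A$ if $p\geq q$, and its conjugate otherwise. Then $z\phi=0$, and $\C[x,y]\phi$ is a copy of $M(m,m+e)$. Equality in (1) is attained because $\Theta_m=1/\sigma$. Equality in (2) is attained at $\alpha^{(0)}\phi$, by (\ref{eq:mean}).

Finally, $\sigma\geq N^{-m}$ by lemma \ref{lem:theta}(2), and $\rho\geq N^{-m}$ because $T^{(0)}_j\leq N^j$. The asymptotics follow from the terms of highest degree in $N$ in (\ref{eq:rho}) and (\ref{eq:sigma}).\qed

\begin{proof}[Proof of corollary \ref{cor:classes}]
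Let $0<\lambda<1$ and $N'\lambda>N$. Choose K\"ahler forms $\chi_i\in w_i-\lambda w$ and $\chi_i'\in N'\lambda w-w_i$. The forms $\omega_i=(\chi_i+\chi_i')/((N'-1)\lambda)$ and $\xi_i=\chi_i+\lambda\omega_i$ show that $\O\langle w_i\rangle$ is pinched between $\lambda w$ and $N'\lambda w$. Apply theorem \ref{thm:main} and let $\lambda\to1$, $N'\to N$. Optimality follows from step 4.
\end{proof}

\section{Proof of theorem \ref{thm:numerical}}
We obtain curvature bounds for a large twist, and then compare Hodge norms on $P$. By continuity we may decrease the $\lambda_i$ and increase $N$ slightly. So we assume that $E_i\langle-\lambda_iw\rangle$ and $Ne_i\lambda_iw-c_1(E_i)$ are K\"ahler.

\begin{lemma}\label{lem:twist}
For $\tau>eN$, the bundle $E_i\langle\tau\lambda_iw\rangle$ is pinched between $(\tau-eN)\lambda_iw$ and $(\tau+e^2N)\lambda_iw$.
\end{lemma}
\begin{proof}
Drop the index $i$, and let $r\leq e$ be the rank of $E=E_0\langle\delta\rangle$. Regard $\delta$ as a closed form, and choose a metric on $\O(1)$ whose curvature plus $\delta$ is K\"ahler. Berndtsson's theorem \cite[Theorem 1.2]{B} states that, for a proper holomorphic submersion with K\"ahler total space and a positive Hermitian line bundle $L$ on it, the $L^2$ metric on the direct image of $K_{\mathrm{rel}}\otimes L$ is Nakano positive. We apply it to $L=\O(r+1)$, for which the direct image is $E_0\otimes\det E_0$. We do so over small balls of $X$, where a potential of $\delta$ can be absorbed in the metric. It follows that
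\[\mathcal F=\tfrac{\sqrt{-1}}{2\pi}\,\mathrm{curv}(E_0\otimes\det E_0)+(r+1)\delta\cdot\mathrm{id}\]
is Griffiths positive. Its trace $\chi$ represents $(r+1)c_1(E)$. The induced K\"ahler form on $\P(E)$ represents $u+c_1(E)$. Its horizontal parts are of the form $\langle\mathcal Fv,v\rangle$ with $|v|=1$, so they lie between $0$ and $\chi$.

Choose a K\"ahler form $\chi'\in Nr\lambda w-c_1(E)$, and define $\omega\in w$ by $Nr\lambda\omega=\chi'+\chi/(r+1)$. Adding $\chi'+(\tau-rN)\lambda\omega$ to the form above gives a K\"ahler form in $u+\tau\lambda w$. Its horizontal parts lie between $(\tau-rN)\lambda\omega$ and $(\tau+r^2N)\lambda\omega$.
\end{proof}

Let $b\in H^{p+e,q+e}(X)$, and let $t$ be an interior point of $\Delta$. The class $[\eta_t]=\sum t_iu_i/\lambda_i$ contains a K\"ahler form $\zeta\geq\omega$ for some K\"ahler form $\omega\in w$. Then $\zeta\leq\zeta+\tau\omega\leq(1+\tau)\zeta$. In (\ref{eq:compare}) we have $|I\cap J|\leq m+e$, so
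\[\|\pi^*b\|^2_{[\eta_t]}\leq(1+\tau)^{m+e}\,\|\pi^*b\|^2_{[\eta_t]+\tau w}.\]
Next carry out the construction of section 4 with the forms of lemma \ref{lem:twist}, divided by $\lambda_i$. It represents $[\eta_t]+\tau w$ by a K\"ahler form $g_t+\vartheta_t$ with $(\tau-eN)\omega_t\leq g_t\leq(\tau+e^2N)\omega_t$. We represent $b$ by its $\omega_t$-harmonic form. When (\ref{eq:compare}) is applied on $X$, the complement of $I\cup J$ has $|I\cap J|-e\leq m$ elements. Hence
\[\|\pi^*b\|^2_{[\eta_t]+\tau w}\leq\frac{(\tau+e^2N)^m}{(\tau-eN)^{m+e}}\cdot\frac{\pi_*\vartheta_t^D}{D!}\cdot\|b\|_w^2.\]
The $E_i$ are K\"ahler, so $R_c$ is defined by theorem \ref{thm:main}. Combining the last two inequalities with (\ref{eq:crude}) and (\ref{eq:mass}), we obtain
\[\Lambda\,|R_c(b)|\leq\frac{1}{k\,(e-1)!}\Big(\frac{1+\tau}{\tau-eN}\Big)^{m+e}(\tau+e^2N)^m\,\|b\|_w^2.\]
Take $\tau=eN+(m+e)(e+1)N$. Then $\frac{1+\tau}{\tau-eN}\leq1+\frac1{m+e}$. Also $\tau+e^2N=(e+1)(m+2e)N$, which is at most $2n^2N$ if $m\geq1$. Therefore
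\begin{align}\label{eq:final}
\Lambda\,|R_c(b)|\leq\frac{3\,(2n^2N)^m}{(e-1)!}\,\|b\|_w^2.
\end{align}
This proves (1). If $m\geq1$, apply (\ref{eq:final}) also to $cw^2$ and $wb$. By (\ref{eq:classical}) we have $\|wb\|_w^2\leq n^2\|b\|_w^2$. In all cases we get
\[\Lambda\,S_{c,w}(b)\leq\frac{3\,(2n^2N)^m}{(e-1)!}\Big(1+\frac1{2e(e+1)}\Big)\|b\|_w^2\leq\frac{4\,(2n^2N)^m}{(e-1)!}\,\|b\|_w^2,\]
and (2) follows from lemma \ref{lem:schur}. The examples of section 6 satisfy the present hypotheses, so the exponent of $N$ cannot be improved.\qed

\medskip
It is natural to ask whether the exact constants hold under two-sided numerical bounds.

\begin{conjecture}\label{conj}
Parts (1) and (2) of theorem \ref{thm:main} hold as soon as $E_i\langle-\lambda_iw\rangle$ and $E_i^\vee\langle N\lambda_iw\rangle$ are nef for all $i$.
\end{conjecture}

Corollary \ref{cor:classes} proves this in rank one, and theorem \ref{thm:numerical} proves it up to a factor depending only on $n$. We have not proved it in general. It is not a formal consequence of theorem \ref{thm:main}: an upper bound for $\xi^h$ amounts to a Finsler metric of semipositive Kobayashi curvature on a twist of $E^\vee$, and there are ample bundles that carry no such metric \cite{LW}.

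\end{document}
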